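# A short proof of Nepechiy's theorem on convex functions in Alexandrov spaces

Claude

*Autonomous unpublished manuscript*

## 1. The result

Write $d_x=\operatorname{dist}(x,\cdot)$, $B(x,r)=\{d_x<r\}$ and $\bar B(x,r)=\{d_x\le r\}$.

**Theorem.** *Let $A$ be an $n$-dimensional Alexandrov space of curvature $\ge\kappa$, with or without boundary, and let $p\in A$. There are $r>0$ and a Lipschitz $2$-convex function $f$ on $B(p,r)$ with the following properties.*

**(a)** *$f(p)=0$, $f\ge d_p^2$, and $f(z)/d_p^2(z)\to1$ as $z\to p$.*

**(b)** *Let $(A_i,p_i)\to(A,p)$, where the $A_i$ have dimension $n$ and curvature $\ge\kappa$. For large $i$ there are $2$-convex functions $f_i$ on $B(p_i,r)$, with $f_i(p_i)=0$, that converge uniformly to $f$.*

**(c)** *Let $0<\varepsilon<1$. For every sufficiently small $R>0$, independently of the sequence, and for large $i$, the $(-2+\varepsilon)$-concave functions $g_i=-(1-\varepsilon/2)f_i$ are $2R$-Lipschitz on $B(p_i,R)$ and satisfy*
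$$-d_{p_i}^2\le g_i\le-(1-2\varepsilon)d_{p_i}^2\quad\text{on }B(p_i,R)\setminus B(p_i,\aleph_iR),\qquad\text{where }\aleph_i\to0 .$$

Parts (a) and (c) are Theorem A of Nepechiy [N], including the constants in his definition of liftability. His Theorem B follows by taking $-(1-\varepsilon/2)f$. Part (b) gives more than that definition requires: the lifts are exactly $2$-convex and converge to $f$.

**Previous work.** Perelman [P] constructed liftable strictly concave functions as sums of functions of distances. Kapovitch [K] arranged a strict maximum at a prescribed point. Petrunin [Pe, Question 7.3.6] asked for almost sharp constants, and [N] answered this question. The proof in [N] is the only one I know, although I could not search the later literature.

From [N] I keep three ideas: downward induction on the Euclidean factor of a cone, a conical perturbation along that factor where Perelman-type sums can be used, and gluing by maxima. The gluing is also familiar from Richberg's approximation of plurisubharmonic functions, and the induction from Federer's dimension reduction.

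**What is new.** Each induction step in [N] builds a function on an annulus, extracts a convex hypersurface, applies a sharp comparison theorem for the distance to it, and glues infinitely many scales. I induct on a weaker statement: *near a cone, squared distance is uniformly close to a $2$-convex function on one whole ball.* This has the following effects.

- The convex hypersurfaces, the comparison theorem for them, and the Lipschitz estimates it requires all disappear.
- Regular points, the last induction step and spaces with boundary need no separate treatment. One lemma about unit vectors in $\mathbb R^n$ replaces the Taylor expansions, strainer estimates and two-level nets.
- Scales are glued only once, by an explicit formula that gives exact $2$-convexity. There is no reparametrization and no passage through Theorem B.

## 2. Preliminaries

Fix $n\ge1$. A *space* is an $n$-dimensional Alexandrov space $X$ together with a number $\tau>0$ such that $X$ has curvature $\ge-\tau^2$. The rescaled space $mX$ carries the number $\tau/m$. Lowering $\kappa$ if necessary, we regard $A$ and the $A_i$ as spaces with the same $\tau$.

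Pointed Gromov–Hausdorff convergence is always realized in a common proper metric space. For functions on converging closed balls, $u_i\to u$ means that $u_i(z_i)\to u(z)$ whenever $z_i\to z$. Here and below, sequences of points may be indexed by a subsequence. For continuous $u$ this is uniform convergence.

Let $\pi:\tilde X\to X$ be the projection from the double, with $\tilde X=X$ if there is no boundary. By Perelman's doubling theorem, $\tilde X$ has the same curvature bound. A *geodesic* will mean the projection of a unit-speed shortest path of $\tilde X$; this includes the shortest paths of $X$. As in [N] and [Pe], a locally Lipschitz function $u$ on an open set is *$\lambda$-convex* if $u''\ge\lambda$ along every geodesic in that set. This is a local property, preserved by finite maxima.

Derivatives along geodesics are distributional. For $t$ semiconvex or semiconcave and $\phi$ smooth, we have $(\phi\circ t)''=\phi''(t)\,t'^2+\phi'(t)\,t''$.

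### Standard facts

Besides the basic properties of tangent cones and dimension [BBI, Chapter 10], we use three facts.

**(F1)** Along geodesics, $(d_a^2)''\le2+2\tau d_a$. Away from $a$, also $d_a''\le\tau+1/d_a$.

This is triangle comparison combined with $\coth s\le1+1/s$.

**(F2)** Let $z=\gamma(s)$ be an interior point of a geodesic, and let $a_1,\dots,a_N\ne z$. There are unit vectors $v,\bar a_1,\dots,\bar a_N\in\mathbb R^n$ such that
$$(d_{a_j}\circ\gamma)^+(s)=-\langle v,\bar a_j\rangle,\qquad \angle(\bar a_j,\bar a_l)\ge\tilde\angle\, a_jza_l .$$
Here $^+$ denotes the right derivative and $\tilde\angle$ the comparison angle.

Indeed, the first variation formula and angle comparison give these relations in the space of directions. That space admits a noncontracting map to $S^{n-1}$ which preserves distances to any one chosen point [BBI, Proposition 10.6.10]. Choose the direction of $\gamma$.

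When there is boundary, both arguments are applied in $\tilde X$. There $d_a\circ\pi$ is the distance to the nearer of the at most two preimages of $a$, and preimages of $a_j,a_l$ are at least $|a_ja_l|$ apart.

**(F3)** From every point, in every direction, there starts a unit-speed curve defined on $[0,\infty)$ along which every $\lambda$-convex function is $\lambda$-convex, where defined.

This is the Perelman–Petrunin theorem on existence of quasigeodesics [Pe, §5 and Appendix]. It is used only for the Lipschitz bound in Lemma 4.

### Stable convexity

A continuous function $u$ on $\bar B(x,r)\subset X$ is **stably $\lambda$-convex** if it is $\lambda$-convex on $B(x,r)$ and has the following lifting property. Whenever $(X_i,x_i)\to(X,x)$ with the same $\tau$, there are, for large $i$, continuous functions $u_i$ on $\bar B(x_i,r)$ that are $\lambda$-convex on $B(x_i,r)$ and satisfy $u_i\to u$.

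Stable convexity behaves like ordinary convexity under sums, positive multiples, rescaling and restriction to concentric balls. An expression in finitely many distance functions has an obvious lift, obtained by approximating their base points.

**Lemma 1 (gluing).** *Let finitely many closed balls $B_j$ cover a closed ball $B$, and let $u_j$ be stably $\lambda$-convex on $B_j$. For $z\in B$ put*
$$u(z)=\max\{u_j(z):z\in B_j\}.$$
*Suppose that $u_j(z)<u(z)$ whenever $z\in B$ lies on the bounding sphere of $B_j$. Then $u$ is stably $\lambda$-convex on $B$.*

*Proof.* Call $j$ *active* at $z$ if it attains the maximum. By hypothesis, $z$ lies in the open ball of each active index. By continuity, $u$ agrees near $z$ with the maximum of the functions active at $z$. So $u$ is continuous, and it is $\lambda$-convex on the open ball.

Given $X_i\to X$, lift the centres and the functions and form the same maximum. Let $z_i\to z\in B$. For large $i$, the point $z_i$ lies in the lifted open ball of every index active at $z$, and no other index is active at $z_i$. By compactness, the lifted data therefore satisfy the hypotheses for large $i$, and their maxima converge to $u$. ∎

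## 3. One scale

Define the scale-invariant *defect*
$$D(X,x,r)=\inf\Big\{r^{-2}\sup|u-d_x^2|\ :\ u\text{ is stably $2$-convex on }\bar B(x,r)\Big\},$$
with $\inf\emptyset=\infty$.

**Proposition 2.** *Let $C$ be an $n$-dimensional Euclidean cone of nonnegative curvature with apex $o$. If $(X_i,p_i)\to(C,o)$ and $\tau_i\to0$, then $D(X_i,p_i,1)\to0$.*

On a cone write $|z|=|oz|$, and define $\langle z,w\rangle$ by $|zw|^2=|z|^2+|w|^2-2\langle z,w\rangle$.

Suppose $C=\mathbb R^k\times C'$ with $C'$ a cone. Let $E=\{\pm e_1,\dots,\pm e_k\}$ consist of the standard basis of $\mathbb R^k$ and its negatives. The next lemma is where equality of dimensions is used.

**Lemma 3.** *For each $\eta>0$ there are a finite set $S$ of unit vectors in $C'$ and a number $K\ge1$ with the following property. If unit vectors $\bar\xi\in\mathbb R^n$, indexed by $\xi\in E\cup S$, satisfy $\angle(\bar\xi,\bar\zeta)\ge\angle(\xi,\zeta)-1/K$, then every unit vector $v\in\mathbb R^n$ satisfies*
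$$\sum_{\xi\in E}\langle v,\bar\xi\rangle^2+K\sum_{\xi\in S}\langle v,\bar\xi\rangle^2\ge2-\eta .$$

*Proof.* Put $m=n-k$. Choose $S$ so that its image under any noncontracting map to $S^{n-1}$ spans at least $m$ dimensions. For $m=0$ take the empty set, and for $m=1$ take one vector. For $m\ge2$, the unit sphere of $C'$ has Hausdorff dimension $m-1$, whereas $\delta$-separated subsets of $S^{m-2}$ have $O(\delta^{2-m})$ points. So for some $\delta$ we can take a $\delta$-separated set $S$ too large to fit in $S^{m-2}$.

Suppose no $K$ works. Let $K\to\infty$ and take a limit of counterexamples. We obtain a noncontracting map $\xi\mapsto\bar\xi$ and a unit vector $v\perp\bar S$ with $\sum_{E}\langle v,\bar\xi\rangle^2\le2-\eta$.

The images of $e_j$ and $-e_j$ are antipodal. Every other image makes an angle $\ge\pi/2$ with both, so it is orthogonal to them. Thus $\bar e_1,\dots,\bar e_k$ are orthonormal, and $\bar S$ lies in their orthogonal complement. By the choice of $S$, it spans that complement. Hence $v$ lies in the span of the $\bar e_j$, so $\sum_E\langle v,\bar\xi\rangle^2=2$, a contradiction. ∎

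*Proof of Proposition 2.* We treat the cones $C=\mathbb R^k\times C'$ by downward induction on $k=n,\dots,0$. Fix $0<\eta<1/10$. Writing $z=(x,y)\in\mathbb R^k\times C'$, we shall approximate
$$F(z)=|z|^2+\eta|y| .$$

**Step 1: linear terms.** Choose $T_i\to\infty$ so slowly that $\tau_iT_i\to0$ and the ball $\bar B(o,T_i)\subset C$ lies within distance $o(1)$ of $X_i$. For each unit vector $\xi\in C$, choose $a_\xi^i\in X_i$ within $o(1)$ of $T_i\xi$, and put $b_\xi^i=T_i-d_{a^i_\xi}$. By the law of cosines, uniformly on balls of fixed radius about $p_i$,
$$b^i_\xi\to\langle\cdot,\xi\rangle,\qquad \tau_i+1/d_{a_\xi^i}\to0,\qquad \tilde\angle\, a^i_\xi\, z\,a^i_\zeta\to\angle(\xi,\zeta).\tag{1}$$

Fix $q=(x_0,y_0)\in\bar B(o,1)$ and points $q_i\in X_i$ converging to $q$. Let $\nu=y_0/|y_0|$ if $|y_0|>0$, and let $\nu$ be the apex otherwise. Put
$$\ell(z)=2\langle z,q\rangle+\eta\langle y,\nu\rangle-|q|^2,\qquad G=F-\ell=d_q^2+\eta\big(|y|-\langle y,\nu\rangle\big).$$
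Then $G\ge d_q^2$ and $G(q)=0$.

Up to a constant, $\ell$ is a nonnegative combination of at most two functions $\langle\cdot,\xi\rangle$. Replacing these by $b^i_\xi$ gives functions $\ell_i\to\ell$. By (1) and (F1), $\ell_i$ is stably $(-\eta)$-convex on $\bar B(q_i,1)$ for large $i$.

**Step 2: quadratic terms.**

*Claim. There are $\rho\in(0,1)$, a continuous function $h\le G$ on $\bar B(q,\rho)$ with $h(q)=0$, and, for large $i$, stably $(2-2\eta)$-convex functions $h_i$ on $\bar B(q_i,\rho)$ such that*
$$\limsup|h_i(z_i)-h(z)|\le\eta\rho^2/4\quad\text{whenever }z_i\to z.\tag{2}$$

*Case $|y_0|>0$.* This case does not occur when $k=n$, so the induction needs no separate base.

The radial direction at $y_0$ splits off a further line, so $T_qC=\mathbb R^{k+1}\times C''$. It follows that, for some $\rho\in(0,1)$, we have $D(X_i,q_i,\rho)<\eta/4$ for all large $i$. Otherwise we could choose $i_m\to\infty$ so fast that
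$$(mX_{i_m},q_{i_m})\to(T_qC,o),\qquad D(mX_{i_m},q_{i_m},1)\ge\eta/4,$$
contrary to the induction hypothesis. Take $h=d_q^2$, and take $h_i$ from the definition of $D$.

*Case $|y_0|=0$.* Now $G=d_q^2+\eta|y|$. Take $S$ and $K$ from Lemma 3, and put
$$N=|E\cup S|,\qquad c=\frac{\eta}{2N},\qquad \rho=\frac c{2K},\qquad
\phi_\xi(t)=\begin{cases}ct+t^2/2,&\xi\in E,\\ ct+Kt^2/2,&\xi\in S.\end{cases}$$
Then $0<\phi_\xi'(t)<2c$ for $|t|<2\rho$. On $\bar B(q,\rho)$ define
$$h(z)=\sum_{\xi\in E\cup S}\phi_\xi\big(\langle z,\xi\rangle-\langle q,\xi\rangle\big).$$
The terms with $\xi\in E$ add up to $|x-x_0|^2$, because their linear parts cancel. For $\xi\in S$ the argument of $\phi_\xi$ has absolute value at most $|y|$, so the term is at most $2c|y|$. Hence $h\le|x-x_0|^2+\eta|y|\le G$, and $h(q)=0$.

On $X_i$ put $t_\xi=b^i_\xi-\langle q,\xi\rangle$ and $h_i=\sum\phi_\xi(t_\xi)$. Then $h_i\to h$, which gives (2). By (1), for large $i$ the following hold at all points $z\in\bar B(q_i,\rho)$:
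$$|t_\xi|<2\rho,\qquad \tau_i+1/d_{a^i_\xi}<1,\qquad \tilde\angle\, a^i_\xi\, z\,a^i_\zeta>\angle(\xi,\zeta)-1/K.\tag{3}$$
Along any geodesic in this ball, (F1) gives $t_\xi''\ge-1$. Together with (F2) and Lemma 3, this yields
$$h_i''=\sum_{E}t_\xi'^{\,2}+K\sum_St_\xi'^{\,2}+\sum_{E\cup S}\phi_\xi'(t_\xi)\,t_\xi''\ \ge\ (2-\eta)-2cN=2-2\eta .$$
This computation used only the strict inequalities (3) on a compact ball. They persist when $q_i$ and the $a^i_\xi$ are lifted to spaces sufficiently close to $X_i$. So $h_i$ is stably $(2-2\eta)$-convex, and the claim is proved.

**Step 3: gluing.** Put
$$P=\ell+(1-\eta)h+\eta\rho^2/2,\qquad P_i=\ell_i+(1-\eta)h_i+\eta\rho^2/2 .$$
For large $i$, the function $P_i$ is stably $(2-5\eta)$-convex on $\bar B(q_i,\rho)$. Since $h\le G$ and $G\ge d_q^2$,
$$P-F\le\eta\,(\rho^2/2-d_q^2),\quad\text{with equality at }q .$$
So $V_q=\{z\in B(q,\rho):P(z)-F(z)>\eta\rho^2/4\}$ is an open neighbourhood of $q$. If $z_i\in\bar B(q_i,\rho)$ and $z_i\to z$, then (2) gives:

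1. $\liminf P_i(z_i)>F(z)$ if $z\in V_q$;
2. $\limsup P_i(z_i)<F(z)$ if $|zq|=\rho$;
3. $\limsup P_i(z_i)\le F(z)+\eta$ in all cases.

Cover $\bar B(o,1)$ by finitely many sets $V_q$. On $\bar B(p_i,1)$, let $u_i$ be the maximum of the corresponding functions $P_i$, each taken on its own ball.

The hypotheses of Lemma 1 hold for large $i$. Otherwise, points $z_i$ at which they fail would subconverge to a point $z$ of one of the chosen $V_q$. By item 1, these $z_i$ are eventually covered, and $\liminf u_i(z_i)>F(z)$. By item 2, a function whose bounding sphere contains $z_i$ cannot then attain the maximum for large $i$. This is a contradiction.

Thus $u_i$ is stably $(2-5\eta)$-convex. Items 1 and 3 give $\limsup_i\sup|u_i-d_{p_i}^2|\le2\eta$. Multiplying $u_i$ by $\mu=2/(2-5\eta)$, we obtain
$$\limsup_i D(X_i,p_i,1)\le(\mu-1)+2\mu\eta .$$
Let $\eta\to0$. ∎

## 4. Proof of the Theorem

We first note that Lipschitz bounds are automatic.

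**Lemma 4.** *If $u$ is $2$-convex and $|u-d_x^2|\le\delta R^2$ on $B(x,3R)$, then $u$ is $(2+4\delta)R$-Lipschitz on $B(x,R)$.*

*Proof.* A shortest path with endpoints in $B(x,R)$ stays in $B(x,2R)$. By convexity, $u\le(1+\delta)R^2$ along it, so $d_x\le(1+\delta)R$ along it.

Let $s$ be the right derivative of $u$ along the path at a point $z$. Follow the curve from (F3) in the same direction for time $R$. This gives
$$u(z)+sR+R^2\le(d_x(z)+R)^2+\delta R^2 .$$
Hence $s\le2d_x(z)+2\delta R\le(2+4\delta)R$. Apply this to both orientations of the path. ∎

**Construction of $f$.** Write $d=d_p$, $r_j=2^{-j}$ and $B_j=\bar B(p,r_j)$. Since $(2^jA,p)\to(T_pA,o)$, Proposition 2 gives $D(A,p,r_j)\to0$. Choose $J$ with $\tau r_J\le1$ and a nonincreasing sequence $\varepsilon_j\to0$ such that
$$32\,D(A,p,r_j)<\varepsilon_j\le1/8\qquad(j\ge J).$$
After subtracting constants, we obtain stably $2$-convex functions $u_j$ on $B_j$ with $-\varepsilon_jr_j^2/16<u_j-d^2<0$. Define
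$$v_j=(1+8\varepsilon_j)\,u_j-\varepsilon_j\,\frac{d^4}{r_j^2},\qquad f(z)=\sup\{v_j(z):j\ge J,\ z\in B_j\}.$$

By (F1), $(d^4)''=2d^2(d^2)''+8d^2d'^{\,2}\le16r_j^2$ on $B_j$, and the same holds in approximating spaces. So $v_j$ is stably $2$-convex. Moreover,
$$-\frac{\varepsilon_jr_j^2}8<v_j-d^2-\varepsilon_j\Big(8d^2-\frac{d^4}{r_j^2}\Big)<0.\tag{4}$$
For $j>J$, on the sphere $d=r_j$, this gives
$$v_j-d^2<7\varepsilon_jd^2<\big(8-\tfrac14-\tfrac12\big)\varepsilon_{j-1}d^2<v_{j-1}-d^2 .$$
By Lemma 1, each finite maximum
$$f^m(z)=\max\{v_j(z):J\le j\le m,\ z\in B_j\}$$
is therefore stably $2$-convex on $B_{J+1}$.

**Proof of (a).** By (4), $v_j>d^2$ where $r_j/2\le d\le r_j$. Also, the numbers $v_j(p)$ are negative and tend to $0$. Hence $f\ge d^2$ and $f(p)=0$.

Again by (4), $v_j<(1+8\varepsilon_j)d^2$. For each $m$, the functions $v_J,\dots,v_m$ are negative near $p$, so $f\le(1+8\varepsilon_m)d^2$ near $p$. Thus $f/d^2\to1$ at $p$.

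We have $f^m=f$ outside $B_m$, and $-r_m^2\le f^m\le f\le2r_m^2$ on $B_m$. So $f^m\to f$ uniformly. Put $r=r_{J+1}/3$. By Lemma 4, the $f^m$ are uniformly Lipschitz on $B(p,r)$. Hence $f$ is Lipschitz and $2$-convex there.

**Proof of (b).** Each $f^m$ has $2$-convex lifts $f^m_i\to f^m$ on $\bar B(p_i,3r)$. Since $f^m\to f$ uniformly, we have $f_i^{m(i)}\to f$ if $m(i)\to\infty$ slowly enough. Set $f_i=f_i^{m(i)}-f_i^{m(i)}(p_i)$.

**Proof of (c).** Take any $R\le r$ so small that $f\le(1+\varepsilon/100)d^2$ on $\bar B(p,3R)$. Since $f_i\to f$, there are positive numbers $\sigma_i\to0$ with
$$d_{p_i}^2-\sigma_i\le f_i\le(1+\varepsilon/100)\,d_{p_i}^2+\sigma_i\quad\text{on }\bar B(p_i,3R).$$
For large $i$, Lemma 4 applies with $\delta=\varepsilon/10$. So the Lipschitz constant of $g_i$ on $B(p_i,R)$ is at most $(1-\varepsilon/2)(2+2\varepsilon/5)R\le2R$.

Where $d_{p_i}^2\ge4\sigma_i/\varepsilon$, we have
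$$(1-\varepsilon/4)\,d_{p_i}^2\le f_i\le(1+\varepsilon/2)\,d_{p_i}^2 .$$
Multiplying by $-(1-\varepsilon/2)$ gives the inequalities in (c), with $\aleph_i=2R^{-1}\sqrt{\sigma_i/\varepsilon}\to0$. ∎

## References

[BBI] D. Burago, Yu. Burago, S. Ivanov, *A Course in Metric Geometry*, Graduate Studies in Mathematics 33, AMS, 2001.

[K] V. Kapovitch, Regularity of limits of noncollapsing sequences of manifolds, *Geom. Funct. Anal.* 12 (2002), 121–137.

[N] A. Nepechiy, *Toward canonical convex functions in Alexandrov spaces*, arXiv preprint, October 2019.

[P] G. Perelman, Elements of Morse theory on Aleksandrov spaces, *St. Petersburg Math. J.* 5 (1994), 205–213.

[Pe] A. Petrunin, Semiconcave functions in Alexandrov's geometry, *Surveys in Differential Geometry* XI, International Press, 2007, 137–201.
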